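\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\magn}{mag}

\title{Susceptibility and the Power of an Adversary in Glauber Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In corrupted Glauber dynamics, an adversary dictates the spins of $m$ vertices of an Ising model while the others update as usual. Chin, Moitra, Mossel and Sandon showed that on $d$-regular graphs with $d\tanh\beta\ll1$, such an adversary changes only $O(m)$ spins. We determine exactly when this conclusion holds. On any graph, at any temperature, from any initial configuration and at any time, at most $C(\chi)m$ spins change except with probability $e^{-m}$, where $\chi$ is the susceptibility. In zero field, a bound on $\chi$ is also necessary. For the class of $d$-regular graphs the sharp condition is therefore $(d-1)\tanh\beta<1$.

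In the long run the expected number of changed spins is at most $(\chi-1)m$. At early times no polynomial in $\chi$ suffices: there are $n$-vertex graphs of polylogarithmic susceptibility on which one corrupted vertex changes $n/\mathrm{polylog}(n)$ spins.
\end{abstract}

\maketitle

\section{Introduction}

A large system of interacting agents may contain a few that do not follow the rules. A social network has paid advocates, and a distributed sampler has faulty processors. One would like to know whether their effect stays proportional to their number, or whether the system amplifies it.

Chin, Moitra, Mossel and Sandon~\cite{CMMS} posed this question for the Glauber dynamics of the ferromagnetic Ising model. Their first main theorem concerns a $d$-regular graph on $n$ vertices, $\epsilon n$ of which are corrupted. If $d\tanh\beta\ll1$, then at any given time the corrupted and standard dynamics differ at no more than $2\epsilon n$ other vertices, except with probability $8\beta\epsilon e^{-2\epsilon^2\beta n}$. The proof is a one-step contraction of the Hamming distance, so it needs a condition of Dobrushin type. Contraction is also the hypothesis under which Bresler and Nagaraj~\cite{BN} and Reinert and Ross~\cite{RR} compare stationary measures. See~\cite{GM,LLS} for other robustness results about stationary measures.

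More is known in equilibrium. Chen and Mossel~\cite{CM} study the influence of pinned vertices throughout the tree uniqueness regime $(d-1)\tanh\beta<1$. An inequality of Ding, Song and Sun~\cite{DSS} bounds this influence by the susceptibility on any graph. Mossel and Sly~\cite{MS} proved rapid mixing throughout the uniqueness regime, so the equilibrium picture eventually takes over. These results do not control what happens before then. The dynamics may start far from equilibrium, and a disagreement can reach exponentially many vertices while the system relaxes. Combining~\cite{MS} with the finite speed of propagation bounds the damage only by $\epsilon^{c}n$, for some $c<1$.

\subsection{Our Contributions}
We show that a single equilibrium quantity, the susceptibility, decides whether the adversary's effect is linear at all times. No assumption is made on the degrees, the temperature, the external field or the initial configuration.

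The main step is to show that a single disagreement heals from every configuration. On graphs of polynomial growth this follows from exponential relaxation, as in Martinelli and Olivieri~\cite{MO}. On general graphs, the information percolation of Lubetzky and Sly~\cite{LS} controls the spread of information when $\beta d$ is a small constant. Li and Sly~\cite{LiSly} recently proved that sparse disagreements heal in a typical plus phase configuration on random regular graphs of large degree. To our knowledge, healing from every configuration was not known up to the uniqueness threshold. We prove it by examining a path of disagreements at many scales at once and comparing the entropies of its coarse-grainings.

We also show that the initial period is different from equilibrium. During it, the system can amplify one corruption by a factor that is stretched-exponential in the susceptibility.

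\subsection{Main Results}
We use the model of~\cite{CMMS}. The dynamics and its natural coupling are recalled in Section~\ref{sec:prelim}.

\begin{definition}[Corrupted Glauber Dynamics]
Let $X_t$ be the Glauber dynamics on $G=(V,E)$, and let $A\subset V$ have size $m$. An $A$-corrupted dynamics $\tilde X_t$ has the same initial spins off $A$, and updates the vertices off $A$ by the usual rule, using the same randomness as $X_t$. Its spins on $A$ are arbitrary at all times. They may depend on all of the randomness, past and future. The \emph{damage} is
\[ D_t=\{v\in V\setminus A: X_t(v)\ne\tilde X_t(v)\}. \]
\end{definition}

\begin{definition}[Susceptibility]
Let $K(u,v)=\langle\sigma(u)\sigma(v)\rangle$ be the correlation in the Ising model on $G$ with inverse temperature $\beta$ and no external field. The susceptibility is $\chi(G,\beta)=\max_u\sum_vK(u,v)$.
\end{definition}

\begin{theorem}\label{thm:intro-main}
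If the susceptibility is at most $\chi$, then at any time, $m$ corrupted vertices cause damage at most $C(\chi)m$ with probability at least $1-e^{-m}$. Conversely, in zero field, some single vertex causes expected damage tending to $(\chi(G,\beta)-1)/2$.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. So a family of zero-field models has linear damage if and only if its susceptibility is bounded. For $m=\epsilon n$, the exponent of the failure probability has order $\epsilon n$, in place of the $\epsilon^2n$ of~\cite{CMMS}. For regular graphs we obtain the exact range of temperatures.

\begin{corollary}\label{cor:threshold}
Let $d\ge2$. If $(d-1)\tanh\beta\le1-\delta$ for some $\delta>0$, then the bound of Theorem~\ref{thm:intro-main} holds on all graphs of maximum degree $d$, with a constant depending only on $\delta$. If $(d-1)\tanh\beta\ge1$, then $\E|D_t|/m$ is unbounded over $d$-regular graphs.
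\end{corollary}

These results rest on a property of the uncorrupted chain.

\begin{theorem}
If the susceptibility and $\beta$ are bounded, then the natural coupling contracts at rate $\Omega(1/n)$ per step in a metric that is within constant factors of the Hamming distance.
\end{theorem}

See Theorem~\ref{thm:metric}. Contraction in such a metric implies spectral independence~\cite{BCC,Liu}, and this is a converse for ferromagnetic Ising models. It also covers adversaries who move, and it gives the right constant once the initial condition is forgotten.

\begin{theorem}
If the susceptibility is at most $\chi$ and $\beta$ is bounded, then after $O(n\log(1/\eta))$ steps the damage is at most $(\chi-1)m+\eta n$, with probability $1-2e^{-\Omega(\eta^2n)}$.
\end{theorem}

See Theorem~\ref{thm:burn}. By the converse in Theorem~\ref{thm:intro-main}, the coefficient $\chi-1$ is optimal up to a factor of $2$. One would expect a bound $O(\chi m)$ to hold at all times. This is false.

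\begin{theorem}
For infinitely many $n$ there is a zero-field model on $n$ vertices with susceptibility $\mathrm{polylog}(n)$ in which, from a suitable initial configuration, one corrupted vertex causes expected damage $n/\mathrm{polylog}(n)$ within $n\,\mathrm{polylog}(n)$ steps.
\end{theorem}

This is made precise in Theorem~\ref{thm:amp}. In particular, $C(\chi)\ge\exp(\chi^{\Omega(1)})$.

\subsection{Future Questions}
Our proof gives no explicit value for $C(\chi)$, and we do not know its true growth. The example in Theorem~\ref{thm:amp} has unbounded degree and lies outside the uniqueness regime. Can the constant in Corollary~\ref{cor:threshold} be taken to be $O(1/\delta)$? Our arguments use monotonicity throughout, and we leave open the case of couplings of both signs.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Ising Model]
A \emph{model} consists of a graph $G=(V,E)$ on $n$ vertices, an inverse temperature $\beta\ge0$ and a field $h\in\mathbb R^V$. Its Gibbs measure on $\Omega=\{\pm1\}^V$ is
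\[ \mu(\sigma)\propto\exp\Big(\beta\sum_{uv\in E}\sigma(u)\sigma(v)+\sum_vh_v\sigma(v)\Big). \]
Its susceptibility is $\chi(G,\beta)$, whatever the field.
\end{definition}

\begin{definition}[Glauber Dynamics]
The \emph{local field} at $v$ is $H_v(x)=h_v+\beta\sum_{u\sim v}x(u)$. Given a \emph{mark} $\theta\in[0,1]$, the map $\Phi_{v,\theta}$ sets the spin at $v$ to $+1$ if $\theta\le\frac12(1+\tanh H_v(x))$, and to $-1$ otherwise. The Glauber dynamics is $X_t=\Phi_{v_t,\theta_t}(X_{t-1})$, where the $v_t$ and $\theta_t$ are independent and uniform. In the \emph{natural coupling} all chains use the same $(v_t,\theta_t)$. In continuous time, each vertex instead \emph{rings} at rate one, and each ring has an independent uniform mark.
\end{definition}

The maps $\Phi_{v,\theta}$ are monotone. Changing $k$ neighbors of $v$ changes the probability of $+1$ by at most $\tanh(k\beta)\le k\tanh\beta$. We use five known results.

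\begin{enumerate}
\item[(F1)] \emph{Griffiths~\cite{Gr} and Fisher~\cite{Fi}.} The correlation $K(u,v)$ is nonnegative and does not increase when edges are deleted. Hence $K(u,v)\ge(\tanh\beta)^{\dist(u,v)}$, and the maximum degree $d$ satisfies $d\tanh\beta\le\chi(G,\beta)-1$. Also, $K(u,v)$ is at most the sum of $(\tanh\beta)^{|\gamma|}$ over self-avoiding paths $\gamma$ from $u$ to $v$.
\item[(F2)] \emph{Ding, Song and Sun~\cite[Theorem 1.1]{DSS}.} Let $\nu$ be $\mu$, with any field, conditioned on the spins of any set not containing $u$. Then
\[ 0\le\nu(\sigma(v)=1\mid\sigma(u)=1)-\nu(\sigma(v)=1\mid\sigma(u)=-1)\le K(u,v). \]
\item[(F3)] \emph{Simon~\cite{Si}.} If every path from $u$ to $w$ meets $S$, then $K(u,w)\le\sum_{v\in S}K(u,v)K(v,w)$.
\item[(F4)] \emph{Peres and Winkler~\cite{PW}.} Start from the all $+1$ configuration and update a fixed sequence of vertices. Deleting some of the updates makes the final configuration stochastically larger. From the all $-1$ configuration, it makes it smaller.
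\item[(F5)] \emph{Finner~\cite{Fin}.} Suppose each of the events $E_1,\dots,E_k$ is determined by a subset of a family of independent variables, and each variable lies in at most $q$ of the subsets. Then $\Prob(\bigcap_iE_i)\le\prod_i\Prob(E_i)^{1/q}$.
\end{enumerate}

The next lemma is a standard consequence of (F3).

\begin{lemma}\label{lem:tail}
Suppose $\chi(G,\beta)\le\chi$. Let $\phi(k)=\max_u\sum_{w:\dist(u,w)\ge k}K(u,w)$ and $r_0=\lceil2\chi\rceil$. Then $\phi(k)\le\chi2^{-\lfloor k/r_0\rfloor}$.
\end{lemma}

\begin{proof}
For each $u$, some sphere $S$ around $u$ of radius between $1$ and $r_0$ has $\sum_{v\in S}K(u,v)\le1/2$. By (F3), $\phi(k)\le\frac12\phi(k-r_0)$ for $k\ge r_0$.
\end{proof}

\subsection*{Notation}
We write $|x-y|$ for the Hamming distance, $x^u$ for $x$ with the spin at $u$ flipped, and $\magn(x)=\sum_vx(v)$. If degrees are at most $d$ and $b=d+1$, then the ball $B(v,r)$ has at most $b^r$ vertices. Time is discrete in Section~\ref{sec:damage}, and continuous in the proofs of Sections~\ref{sec:heal} and~\ref{sec:amp}.

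\section{Healing a Single Disagreement}\label{sec:heal}

Fix $d\ge1$, $\chi$ and $\beta_1$. In this section we consider models with degrees at most $d$, susceptibility at most $\chi$, and $\beta\le\beta_1$. All constants depend only on these three parameters.

Let $F_{s,t}:\Omega\to\Omega$ be the random monotone map that applies the updates in $(s,t]$. Write $(u,s)\to(v,t)$ if $F_{s,t}(x)(v)\ne F_{s,t}(x^u)(v)$ for some $x$. Define
\[ Z(t)=\sup\ \sum_v\Prob\big((u,0)\to(v,t)\big), \]
where the supremum is over all such models and all $u$. Then $\E|F_{0,t}(x)-F_{0,t}(y)|\le Z(t)|x-y|$.

\begin{theorem}\label{thm:heal}
There is an integer $T_0\ge1$ with $Z(T_0)\le1/2$.
\end{theorem}

We follow a disagreement along a path in space and time. Censoring shows that each piece of the path is unlikely, even if the spins around the earlier part of the path are set in the worst way. The pieces are not independent, because they share their surroundings. However, the shared regions at different scales are disjoint. So (F5), applied to many scales together, gives almost the bound that independence would give.

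We begin with the paths. If $(u,0)\to(v,t)$, there is a walk $u=w_0,\dots,w_l=v$ such that $w_1,\dots,w_l$ ring in this order during $(0,t]$. Hence
\begin{equation}\label{eq:speed}
\sum_{v:\dist(u,v)\ge k}\Prob\big((u,0)\to(v,t)\big)\le\sum_{l\ge k}\frac{(dt)^l}{l!}.
\end{equation}
In particular $Z(t)\le e^{dt}$. Put $\kappa=3d+1$. For $k=\kappa t$, the right side is at most $e^{-\kappa t+edt}\le e^{-t}$.

\begin{lemma}\label{lem:chain}
Suppose $(u,0)\to(v,T)$ and $0=t_0<\dots<t_N=T$. There are vertices $u=v_0,\dots,v_N=v$ such that $(v_i,t_i)\to(v_j,t_j)$ for all $i<j$. In particular, $Z(s+t)\le Z(s)Z(t)$.
\end{lemma}

\begin{proof}
We construct $x_i\le y_i$ that differ at a single vertex $v_i$ and whose images under $F_{t_i,T}$ differ at $v$. The hypothesis provides $x_0,y_0$. Given $x_i,y_i$, join their images under $F_{t_i,t_{i+1}}$ by an increasing sequence of single flips. One of these flips changes the final spin at $v$, and we let $x_{i+1},y_{i+1}$ be the configurations before and after it. By monotonicity, $F_{t_i,t_j}(x_i)\le x_j\le y_j\le F_{t_i,t_j}(y_i)$, so the two outer configurations differ at $v_j$. The last claim follows because disjoint time intervals are independent.
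\end{proof}

The next lemma bounds the probability of one piece. Its proof is the censoring recursion of Mossel and Sly~\cite{MS}, with the sources of disagreement kept separate.

\begin{lemma}\label{lem:piece}
There are constants $\tau\in\mathbb N$ and $c_1,C_1>0$ with the following property. For each model and each positive multiple $L$ of $\tau$, there is a nonnegative matrix $\Gamma_L$ such that $\sum_v\Gamma_L(v,a)\le C_1e^{-c_1L}$ for all $a$, and such that the following holds. Let $R>L$ be a multiple of $\tau$, and let $t\ge R$, $v\in V$ and $U\subset V$. Put
\[ \Lambda=\big(B(v,R)\times(t-R,t]\big)\setminus\big(U\times(0,t-L]\big). \]
Then there is an event $\mathcal E$, determined by the marked rings in $\Lambda$, that occurs whenever $(u,0)\to(v,t)$ for some $u$, and that satisfies
\[ \Prob(\mathcal E)\le C_1e^{-c_1R}+\sum_{a\in U}\Gamma_L(v,a). \]
\end{lemma}

\begin{proof}
Run chains $Y^+$ and $Y^-$ from the all $+1$ and all $-1$ configurations at time $t-R$, using only the rings in $\Lambda$. Let $\mathcal E=\{Y^+_t(v)\ne Y^-_t(v)\}$. A vertex whose rings are being ignored still has its initial spin, so every trajectory of the full dynamics stays between $Y^-$ and $Y^+$. Thus $(u,0)\to(v,t)$ implies $\mathcal E$.

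By Lemma~\ref{lem:tail}, fix a constant $r\ge1$ with $\phi(r)\le1/4$. The matrix
\[ \Theta(w,u)=K(w,u)\one\{\dist(w,u)=r\}+\tfrac14b^{-r}\one\{\dist(w,u)\le r\} \]
is symmetric, and its row sums are at most $1/2$. With probability at least $1-\tanh(\beta_1d)$, a mark determines the new spin regardless of the neighbors. So on any set of at most $b^r$ vertices, with the outside spins fixed, all initial states coalesce in unit time with probability bounded below. Choose $\tau$ so that after time $\tau$, every such chain is within $b^{-r}/8$ of equilibrium in total variation.

Divide $(t-R,t]$ into periods of length $\tau$. Let $W_k$ be the set of vertices ignored during period $k$. Let $p_k(w)$ be the probability that $Y^+$ and $Y^-$ differ at $w$ at the end of that period, with $p_0=\one$. We claim that, entrywise,
\begin{equation}\label{eq:rec}
p_k\le\Theta p_{k-1}+K\one_{W_k}.
\end{equation}
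This is clear at $w\in W_k$, since $K(w,w)=1$. For $w\notin W_k$, let $S=B(w,r-1)\setminus W_k$. Let $g(x)$ be the probability of $+1$ at $w$ after updating only $S$ for time $\tau$, starting from $x$. Apply (F4), conditionally on the ring times, to delete the updates outside $S$ during period $k$. With $Y^\pm$ evaluated at the start of that period, this gives
\[ p_k(w)\le\E[g(Y^+)-g(Y^-)]\le\sum_up_{k-1}(u)\max_x|g(x)-g(x^u)|. \]
The function $g$ depends only on the spins in $B(w,r)$. It is within $b^{-r}/8$ of $\mu(\sigma(w)=1\mid\sigma=x\text{ off }S)$. This conditional probability depends only on spins $u$ with $u\in W_k$ or $\dist(w,u)=r$. By (F2), each of them changes it by at most $K(w,u)$. This proves~\eqref{eq:rec}.

Let $W=V\setminus B(v,R)$. Then $W_k=W$ in the last $L/\tau$ periods, and $W_k=W\cup U$ before. Iterating~\eqref{eq:rec},
\[ \Prob(\mathcal E)\le2^{-R/\tau}+\sum_{i\ge0}(\Theta^iK\one_W)(v)+\sum_{a\in U}\Gamma_L(v,a),\qquad\text{where }\Gamma_L=\sum_{i\ge L/\tau}\Theta^iK. \]
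The column sums of $\Gamma_L$ are at most $2\chi2^{-L/\tau}$. Since $\Theta$ has range $r$, the $i$th term of the middle sum is at most $2^{-i}\phi(R/2)$ for $i\le R/(2r)$, and it is always at most $2^{-i}\chi$. By Lemma~\ref{lem:tail}, the middle sum is exponentially small in $R$.
\end{proof}

Fix $u$ and integers $N,\ell$, and put $T=N\ell$. A \emph{trail} is a sequence of points $(v_i,i\ell)$, $0\le i\le N$, with $v_0=u$ and $\dist(v_{i-1},v_i)\le\kappa\ell$. It is \emph{live} if $(u,0)\to(v_i,i\ell)$ for all $i\ge1$. Let $Z_*$ be the expected number of vertices at which a live trail ends.

\begin{prop}\label{prop:trail}
There are constants $N$ and $c>0$ such that $Z_*\le e^{-cT}$, for all sufficiently large multiples $\ell$ of $\tau$, uniformly over models and over $u$.
\end{prop}

\begin{proof}
\emph{Scales.} Put $\alpha=\kappa\log b$, so that there are at most $e^{\alpha T}$ trails. Choose an integer $M\ge2\kappa+1$ with $c_1M\ge c_1+2\alpha$ and $c_1M\ge4\log b$. Put $c_2=c_1/(4M)$. Choose an integer $J\ge M$ with $(M+1)\alpha/J\le c_2/4$. Set $R_0=\ell$, and for $1\le j\le J^2$ set
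\[ r_j=MR_{j-1},\qquad L_j=Mr_j,\qquad R_j=ML_j. \]
Finally, choose $N$ so that $c_2T\ge(1+\alpha+2c_2)R_{J^2}$. This condition does not involve $\ell$. Define
\[ k_j(w,v)=R_j\Big(C_1e^{-c_1R_j}\one\{\dist(w,v)\le2\kappa L_j\}+\sum_{a\in B(w,r_j)}\Gamma_{L_j}(v,a)\Big). \]
By the choice of $M$, for large $\ell$,
\begin{equation}\label{eq:rowsum}
R_j\sum_vk_j(w,v)\le C_1R_j^2\big(e^{-c_1R_j}b^{2\kappa L_j}+b^{r_j}e^{-c_1L_j}\big)\le\tfrac12e^{-c_1L_j/2}.
\end{equation}

\emph{Skeletons.} Given a trail $\gamma^0$, we define sets of points $\gamma^0\supset\gamma^1\supset\dots\supset\gamma^{J^2}$, each a function of the previous one. Each $\gamma^j$ will contain the final point of the trail, have its earliest point before time $R_j$, and have time gaps at most $R_j$. For $j\ge1$ the gaps will also be at least $L_j$.

We build $\gamma^j$ backwards from the final point. Let $z=(v,t)$ be the current point. If $t<R_j$, stop. Otherwise let $P$ be the set of points of $\gamma^{j-1}$ with times in $[t-R_j,t-L_j]$. Every time in this interval is within $R_{j-1}$ of the time of a point of $P$. The next point of $\gamma^j$ is the latest $(w,s)\in P$ among those maximizing $k_j(w,v)$.

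Let $\Lambda_j(z)$ and $\mathcal E_j(z)$ be the region and event of Lemma~\ref{lem:piece} at $z$, with $L=L_j$, $R=R_j$, and $U=\bigcup_{(w',s')\in P}B(w',r_j)$. The set $P$ has at most $R_j$ points. One of them has time at least $t-2L_j$, and so is within distance $2\kappa L_j$ of $v$. Therefore
\[ \Prob(\mathcal E_j(z))\le\frac1{R_j}\sum_{(w',s')\in P}k_j(w',v)\le k_j(w,v). \]
Let $\Pi_j(\gamma^j)$ be the product of $k_j(w,v)$ over consecutive points $(w,s),(v,t)$ of $\gamma^j$. We have shown that
\begin{equation}\label{eq:weight}
\prod_z\Prob(\mathcal E_j(z))\le\Pi_j(\gamma^j),
\end{equation}
where $z$ ranges over all points of $\gamma^j$ but the earliest.

We now sum $\Pi_j$ over all possible values $\xi$ of $\gamma^j$, going forwards in time. There are at most $R_jb^{\kappa R_j}\le e^{(1+\alpha)R_j}$ choices for the earliest point. There are at least $T/R_j-1\ge1$ steps, and each has at most $R_j$ possible durations. By~\eqref{eq:rowsum} and the choice of $N$,
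\begin{equation}\label{eq:total}
\sum_\xi\Pi_j(\xi)\le e^{(1+\alpha)R_j}\sum_{k\ge T/R_j-1}2^{-k}e^{-c_1L_jk/2}\le e^{(1+\alpha)R_j-2c_2(T-R_j)}\le e^{-c_2T}.
\end{equation}

\emph{Overlaps.} Each region $\Lambda_j(z)$ is a union of \emph{cells} $\{y\}\times((i-1)\ell,i\ell]$, and the marked rings in distinct cells are independent. Fix a trail and a cell, and put $s=i\ell$. If the cell lies in $\Lambda_j(z)$ with $z=(v,t)$, then $s\le t<s+R_j$. At level $j$ there are at most $M$ such points $z$, and at most one of them has $t<s+L_j$.

Suppose one of them has $t\ge s+L_j$. Then $y\in B(v,R_j)\setminus U$. The trail has speed at most $\kappa$, and $P$ has a point whose time is within $R_{j-1}$ of $s$. Hence
\[ (\kappa+1)R_{j-1}\le r_j-\kappa R_{j-1}<\dist(y,v_i)\le(\kappa+1)R_j. \]
This holds for at most one $j$. So over any $J$ levels, each cell lies in at most $J+M$ of the regions.

\emph{Entropy.} We may assume $Z_*>0$. For each vertex at which a live trail ends, \emph{select} the first such trail in some fixed order. Then $Q(\gamma)=\Prob(\gamma\text{ is selected})/Z_*$ is a probability measure on trails. Let $H_j$ be the Shannon entropy of $\gamma^j$ under $Q$. As the skeletons are functions of one another,
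\[ \alpha T\ge H_0\ge H_1\ge\dots\ge H_{J^2}\ge0. \]
So some $j\in\{0,J,\dots,J^2-J\}$ satisfies $H_j-H_{j+J}\le\alpha T/J$. Fix this $j$.

Let $\xi$ be a possible value of $\gamma^j$. It determines the skeletons $\xi^i$ and the events $\mathcal E_i(z)$ for all $i>j$. Trails with $\gamma^j=\xi$ share their endpoint, so at most one of them is selected. If one is selected, then it is live, and all of these events occur. By (F5) and~\eqref{eq:weight},
\[ Z_*\,Q(\gamma^j=\xi)\le\prod_{i=j+1}^{j+J}\Pi_i(\xi^i)^{1/(J+M)}. \]
Jensen's inequality and~\eqref{eq:total} give $\E_Q\log\Pi_i(\gamma^i)\le-H_i-c_2T$. Taking logarithms above and averaging under $Q$,
\[ \log Z_*-H_j\le-\frac{J}{J+M}\,(H_{j+J}+c_2T). \]
Therefore
\[ \log Z_*\le(H_j-H_{j+J})+\frac{M}{J+M}\,\alpha T-\frac{c_2T}2\le\frac{(M+1)\alpha T}{J}-\frac{c_2T}2\le-\frac{c_2T}4. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heal}]
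Suppose that $Z(t)>1/2$ for every integer $t\ge1$. By submultiplicativity, $\lambda=\lim t^{-1}\log Z(t)$ exists along the integers, $\lambda\ge0$, and $Z(t)\ge e^{\lambda t}$. With $N$ as in Proposition~\ref{prop:trail}, there is a $C$ such that $Z(t)\le Ce^{(\lambda+1/(2N))t}$ for all integers $t\ge0$.

If $(u,0)\to(v,T)$, apply Lemma~\ref{lem:chain} with $t_i=i\ell$. The resulting sequence either is a live trail or has a step longer than $\kappa\ell$. In the second case, consider the time intervals before, during and after that step, which are independent. By~\eqref{eq:speed},
\[ e^{\lambda T}\le Z(T)\le e^{-cT}+\sum_{i=1}^NZ((i-1)\ell)\,e^{-\ell}\,Z((N-i)\ell)\le e^{-cT}+NC^2e^{\lambda T-\ell/2}. \]
This is false for large $\ell$.
\end{proof}

\section{Linear Corruption Effect}\label{sec:damage}

We now return to discrete time and drop the bound on the degrees.

\begin{theorem}\label{thm:main}
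For every $\chi\ge1$ there is a $C=C(\chi)$ such that, for every model of susceptibility at most $\chi$, every initial configuration, every adversary controlling $m$ vertices and every $t\ge0$,
\[ \E\exp(|D_t|/C)\le e^m. \]
In particular, $\E|D_t|\le Cm$, and $\Prob(|D_t|\ge C(m+k))\le e^{-k}$ for all $k\ge0$. Conversely, if $h=0$, then pinning a suitable vertex to $+1$ gives $\lim_{t\to\infty}\E|D_t|=(\chi(G,\beta)-1)/2$.
\end{theorem}

The proof is a drift argument, as in~\cite{CMMS}, but in a different metric.

\begin{theorem}\label{thm:metric}
For all $\chi$ and $\beta_1$ there is a $C_0\ge1$ with the following property. Every model with susceptibility at most $\chi$ and $\beta\le\beta_1$ admits a metric $\rho$ on $\Omega$ such that, for all $x,y$,
\begin{enumerate}
\item[(i)] $|x-y|/C_0\le\rho(x,y)\le C_0|x-y|$;
\item[(ii)] $\sum_v\E\Delta_v\le-|x-y|/C_0$;
\item[(iii)] $\sum_v\E|\Delta_v|\le C_0|x-y|$.
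\end{enumerate}
Here $\Delta_v=\rho(\Phi_{v,\theta}x,\Phi_{v,\theta}y)-\rho(x,y)$, and $\theta$ is uniform.
\end{theorem}

Large degrees force $\beta$ to be small. In that case we show that bounded susceptibility implies a weighted Dobrushin condition, of the kind used by Hayes~\cite{Ha}.

\begin{lemma}\label{lem:meanfield}
Suppose $\chi(G,\beta)\le\chi$ and $\beta\le\beta_0:=1/(60\chi^6)$. Then the weights $w_v=\sum_uK(u,v)\in[1,\chi]$ satisfy $\beta\sum_{u\sim v}w_u\le w_v-1/2$ for every $v$.
\end{lemma}

\begin{proof}
We work in zero field. By (F1), the maximum degree $d$ satisfies $\beta d\le2\chi$. Put $S=\sum_{u\sim v}\sigma(u)$, and let $S'$ be the conditional expectation of $\magn(\sigma)$ given the spins of the neighbors of $v$. Reveal these spins one at a time. By (F2), each of $S$ and $S'$ is a sum of at most $d$ martingale differences, each with conditional range at most $2\chi$. By the Azuma--Hoeffding inequality, both have tails at most $2e^{-x^2/(2d\chi^2)}$, and hence fourth moments at most $16d^2\chi^4$.

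Conditioning on all spins but $\sigma(v)$,
\[ w_v-1=\langle\sigma(v)(\magn(\sigma)-\sigma(v))\rangle=\langle\tanh(\beta S)\magn(\sigma)\rangle-\langle\tanh^2(\beta S)\rangle. \]
Also $\beta\sum_{u\sim v}w_u=\langle\beta S\magn(\sigma)\rangle$. Using $|x-\tanh x|\le|x|^3/3$ and H\"older's inequality,
\begin{align*}
\beta\sum_{u\sim v}w_u-(w_v-1)&=\langle\tanh^2(\beta S)\rangle+\langle(\beta S-\tanh(\beta S))S'\rangle\\
&\le4\beta^2d\chi^2+\tfrac{16}3\beta^3d^2\chi^4\le30\beta\chi^6\le\tfrac12. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Let $D$ be the set where $x$ and $y$ differ. Suppose first that $\beta\le\beta_0$, and take $\rho(x,y)=\sum_{v\in D}w_v$, which satisfies (i). An update at $u$ leaves a disagreement there with probability $q_u$, which is at most $\beta$ times the number of neighbors of $u$ in $D$. By Lemma~\ref{lem:meanfield}, $\sum_uw_uq_u\le\rho(x,y)-|D|/2$. We have $\E\Delta_u=w_u(q_u-\one_D(u))$ and $\E|\Delta_u|\le w_u(q_u+\one_D(u))$, so (ii) and (iii) follow.

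If $\beta_0<\beta\le\beta_1$, then degrees are at most $d=\lceil\chi/\tanh\beta_0\rceil$, and Theorem~\ref{thm:heal} applies. We average the distance over time, which is a standard way to turn eventual contraction into immediate contraction:
\[ \rho(x,y)=\int_0^{T_0}\E|F_{0,s}(x)-F_{0,s}(y)|\,ds. \]
A disagreement lasts at least until its vertex rings, and $Z(s)\le e^{ds}$. So $|D|/2\le\rho(x,y)\le T_0e^{dT_0}|D|$, which is (i). The sum in (ii) is the generator of the coupled continuous-time chain applied to $\rho$. It therefore equals
\[ \E|F_{0,T_0}(x)-F_{0,T_0}(y)|-|D|\le-|D|/2. \]

For (iii), the triangle inequality bounds each $|\Delta_v|$ by a constant. This handles the at most $b|D|$ vertices within distance one of $D$. At any other $v$, the update either does nothing or replaces $(x,y)$ by $(x^v,y^v)$. This can affect whether there is a disagreement at $(w,s)$ only if $(v,0)\to(w,s)$ and also $(u,0)\to(w,s)$ for some $u\in D$. Let $q(k)=\sum_{l\ge k}(dT_0)^l/l!$. By~\eqref{eq:speed} and Cauchy--Schwarz, these vertices $v$ contribute at most
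\[ T_0\sum_{u\in D}\sum_{w,v}\sqrt{q(\dist(u,w))\,q(\dist(w,v))}\le T_0|D|\Big(\sum_{k\ge0}b^k\sqrt{q(k)}\Big)^2. \]
The series converges, which proves (iii).
\end{proof}

The next lemma allows faults anywhere in the graph. In particular, it applies to an adversary who, before each step, picks a new set of $m$ vertices whose updates it may override.

\begin{lemma}\label{lem:faults}
In the setting of Theorem~\ref{thm:metric}, let $X_t$ be the Glauber dynamics and let $Y_0=X_0$. Suppose that $Y_t=\Phi_{v_t,\theta_t}(Y_{t-1})$, except that one spin is flipped on an event $I_t$. Suppose also that, given the history up to time $t-1$, the pair $(v_t,\theta_t)$ is uniform and $I_t$ has probability at most $m/n$. Then $\E\exp(|X_t-Y_t|/(6C_0^4))\le e^m$ for all $t$.
\end{lemma}

\begin{proof}
Let $\rho_t=\rho(X_t,Y_t)$ and $\lambda=1/(6C_0^3)$. We have $\rho_{t+1}-\rho_t\le\Delta+C_0\one_{I_{t+1}}$, where $\Delta=\Delta_{v_{t+1}}$ and $|\Delta|\le2C_0$. Hence
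\[ e^{\lambda(\rho_{t+1}-\rho_t)}\le1+\lambda\Delta+2C_0\lambda^2|\Delta|+3\lambda C_0\one_{I_{t+1}}. \]
By (i), (ii) and (iii), the conditional expectation of the right side is at most
\[ 1-\frac{\lambda|X_t-Y_t|}{2C_0n}+\frac{3\lambda C_0m}n\le\exp\big(a(m-\lambda\rho_t)\big),\qquad\text{where }a=\frac1{2C_0^2n}. \]
By Jensen's inequality, $\psi_t=\log\E e^{\lambda\rho_t}$ satisfies $\psi_{t+1}\le(1-a)\psi_t+am$. Since $\psi_0=0$, we get $\psi_t\le m$ for all $t$. Now use (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil2\chi\rceil$, and choose $\beta_1$ with $(\tanh\beta_1)^k>1/2$. If $\beta>\beta_1$, then by (F1) every component of $G$ has fewer than $k$ vertices. In that case $|D_t|\le km$ always.

Now let $\beta\le\beta_1$. Form $G'$ by deleting all edges that meet $A$. By (F1), its susceptibility is at most $\chi$. Let $h_v^\pm=h_v\pm\beta|\{a\in A:a\sim v\}|$ off $A$, and $h^\pm_v=h_v$ on $A$. Let $X^\pm_t$ be the dynamics of $(G',\beta,h^\pm)$ from $X_0$, in the natural coupling. Off $A$, monotonicity places both $X_t$ and $\tilde X_t$ between $X^-_t$ and $X^+_t$, whatever the adversary does. Thus
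\begin{equation}\label{eq:sandwich}
|D_t|\le|X_t^+-X_t^-|=\tfrac12\big(\magn(X_t^+)-\magn(X_t^-)\big).
\end{equation}
Regard $X^+$ as a faulty copy of $X^-$. If $d$ is the maximum degree of $G$, then each step has a fault with probability at most $md\tanh(\beta)/n\le\chi m/n$. Lemma~\ref{lem:faults} and Jensen's inequality give the bound with $C=6C_0^4\chi$.

For the converse, pin to $+1$ a vertex $u$ that attains the maximum in $\chi(G,\beta)$. Then $\tilde X_t\ge X_t$, so
\[ \E|D_t|=\tfrac12\sum_{v\ne u}\E[\tilde X_t(v)-X_t(v)]\longrightarrow\tfrac12\sum_{v\ne u}K(u,v). \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $\Sigma_r=\sum_{k=1}^rd(d-1)^{k-1}(\tanh\beta)^k$. By (F1), $\chi(G,\beta)\le1+\Sigma_\infty$, which is at most $2/\delta$ in the first case. In the second case, (F1) shows that a $d$-regular graph of girth greater than $2r$ has $\chi(G,\beta)\ge1+\Sigma_r\ge1+r$.
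\end{proof}

\begin{remark}
At very high temperature we can keep the constant $2$ of~\cite{CMMS}. Suppose $d\tanh\beta\le1/4$, and let $N_t=|X_t^+-X_t^-|$. The probabilities that an update at $u$ leaves a disagreement sum, over $u$, to at most $(N_t+m)/4$. So the conditional expectation of $2^{N_{t+1}-N_t}$ is at most $1+(m-N_t)/(4n)$. As in Lemma~\ref{lem:faults}, $\E2^{N_t}\le2^m$, and hence $\Prob(|D_t|>2\epsilon n)\le2^{-\epsilon n}$ when $m=\epsilon n$.
\end{remark}

Once the initial configuration has been forgotten, the constant is explicit at every temperature.

\begin{theorem}\label{thm:burn}
For all $\chi$ and $\beta_1$ there is a $C$ with the following property. Consider a model with susceptibility at most $\chi$ and $\beta\le\beta_1$, any initial configuration, and any adversary controlling $m$ vertices. Let $e_t=(\chi-1)m+Cne^{-t/(Cn)}$. Then $\E|D_t|\le e_t$, and for all $\eta>0$,
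\[ \Prob(|D_t|\ge e_t+\eta n)\le2e^{-\eta^2n/C}. \]
\end{theorem}

\begin{proof}
We use~\eqref{eq:sandwich}. By Theorem~\ref{thm:metric}, two copies of $X^+$ started from $x$ and $y$ have expected distance at most $C_0^2e^{-t/(C_0^2n)}|x-y|$ at time $t$. The same holds for $X^-$. So $\E\magn(X^\pm_t)$ is within $2C_0^2ne^{-t/(C_0^2n)}$ of its stationary value. Changing the spins on $A$ one at a time and applying (F2), the two stationary values differ by at most $2(\chi-1)m$. This bounds the expectation.

Two outcomes of a single step differ in at most two spins. So the increment at step $s$ of the Doob martingale of $\magn(X_t^\pm)$ is at most $4C_0^2e^{-(t-s)/(C_0^2n)}$. The squares of these bounds sum to $O(C_0^6n)$, and the Azuma--Hoeffding inequality gives the tail bound.
\end{proof}

\section{Amplification Before Equilibrium}\label{sec:amp}

We finish by showing that the constant in Theorem~\ref{thm:main} must be far larger than the one in Theorem~\ref{thm:burn}.

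\begin{theorem}\label{thm:amp}
For every large integer $s$ there is a zero-field model with $2^s\le n\le s^{39}2^s$ and susceptibility at most $s^{40}$ that has the following property. For some initial configuration and some $t\le s^6n$, pinning one vertex to $+1$ gives $\E|D_t|\ge2^{s-1}$. Consequently $C(\chi)\ge2^{\chi^{1/40}-2}$ for all large $\chi$.
\end{theorem}

The graph is built on a tree that branches too slowly for equilibrium correlations to spread. We attach timers, powered by the initial configuration, that activate a window of levels moving down the tree. Inside the window a $+1$ signal is passed on, and it is lost or created by mistake much less often than in equilibrium.

Let $\beta=\log s$. For $j\ge0$, an update in a local field of at most $-j\beta$ gives $+1$ only if its mark is at most $s^{-2j}$, and symmetrically for positive local fields. We work in continuous time. Put $g=s^5$ and $\tau=\lceil\log^2s\rceil$, and call $[i\tau,(i+1)\tau]$ \emph{epoch} $i$. We only consider epochs $0\le i\le g+13$. A probability is \emph{negligible} if it is $s^{-\omega(1)}$.

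Let $k=s^{14}$. We will use external fields $j\beta$, where $j$ is an integer and $|j|\le4k$. Such a field at $x$ is realized in a zero-field model as follows. Take a new clique of $4k$ vertices, initialize it to the sign of $j$, and join $x$ to $|j|$ of its vertices. Whatever $x$ does, the probability that this clique ever changes during the epochs considered is negligible.

\begin{lemma}[Timers]\label{lem:timer}
For each $i\le g+13$ there is an initialized gadget with $O(s^{34})$ vertices, joined to an outside vertex through six \emph{contacts}, with the following property. Except on a negligible event determined by its own marked rings, the contacts are $-1$ until epoch $i$ begins, and $+1$ from the time it ends.
\end{lemma}

\begin{proof}
Put $\delta=s^{-6}$ and $t_j^\pm=(j-1)(\log2\pm\delta)$. Let $J$ be the least positive integer with $t_J^-\ge i\tau$. Then $J=o(s^6)$ and $t_J^+\le i\tau+2$. Take layers $Q_1,\dots,Q_J$ of $k$ vertices each, initially $-1$, and join consecutive layers completely. The contacts are six vertices of $Q_J$. Choose the fields so that a vertex with $N$ neighbors of spin $+1$, not counting its clique, has local field $\beta(2N+k)$ in $Q_1$, and $\beta(2N-k)$ in the other layers. Including the cliques, there are $O(Jk^2)=O(s^{34})$ vertices.

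The following hold except with negligible probability, the second by Hoeffding's inequality.
\begin{itemize}
\item Every mark lies in $(s^{-2s},1-s^{-2s})$, so no update goes against a local field of size $s\beta$ or more.
\item For each $j$, at most $k/2-s$ vertices of $Q_j$ ring in $[t_j^-,t_{j+1}^-]$, and at least $k/2+s$ ring in $[t_j^+,t_{j+1}^+]$.
\item Each contact rings in $[i\tau+2,(i+1)\tau]$.
\end{itemize}
We show by induction on $j$ that the layers $Q_j,\dots,Q_J$ are entirely $-1$ before time $t_j^-$, and that every update in $Q_j$ after time $t_j^+$ gives $+1$. Both are clear for $j=1$. Assume them for $j$. The first vertex beyond $Q_j$ to become $+1$ before time $t_{j+1}^-$ would have $N\le k/2-s+1$, which is impossible. After time $t_{j+1}^+$, every vertex of $Q_{j+1}$ has $N\ge k/2+s$. This completes the induction, and the case $j=J$ proves the lemma.
\end{proof}

We call this gadget a \emph{rising} timer for epoch $i$. Reversing all signs gives a \emph{falling} timer.

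\begin{proof}[Proof of Theorem~\ref{thm:amp}]
\emph{The graph.} Take a rooted tree of depth $g$, and call its vertices \emph{hubs}. A hub of depth less than $g$ has two children if its depth is divisible by $s^4$, and one child otherwise. There are $2^s$ leaves. Complete each tree edge to a triangle by adding a new vertex, its \emph{apex}, which has no field. Hubs and apexes start at $-1$. The corrupted vertex is the root.

Attach to each hub of depth $j$ a rising timer for epoch $j$ and a falling timer for epoch $j+13$. Choose the field at the hub so that its local field is
\[ \beta(2N-3-2N'). \]
Here $N\le6$ counts the adjacent hubs and apexes with spin $+1$, and $N'$ counts the contacts with spin $-1$. Suppose the timers and cliques work as intended. Then in epoch $i$, hubs of depth in $[i-12,i-1]$ are \emph{open}, meaning that $N'=0$. Hubs of depth outside $[i-13,i]$ are \emph{closed}, meaning that their local field is at most $-3\beta$.

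\emph{Size and susceptibility.} Assign each apex to one of its two hubs, and each timer or clique to the hub it hangs from. Each hub is assigned $O(s^{34})$ vertices, so $n=O(s^{38}2^s)$. In zero field, correlations multiply across cut vertices. Two adjacent hubs have correlation
\[ \tanh\big(\beta+\tfrac12\log\cosh2\beta\big)\le\tanh2\beta\le e^{-2/s^4}. \]
So vertices assigned to hubs at distance $j$ have correlation at most $e^{-2(j-2)/s^4}$. At most $3\cdot2^{\lceil j/s^4\rceil}$ hubs lie at distance $j$ from a given hub. Summing over $j$, the susceptibility is $O(s^{38})$.

Now fix a \emph{ray} from the root to a leaf. We show that with probability $1-o(1)$, the two chains disagree at one of its last twelve hubs at the end of epoch $g+1$. The argument involves only $O(g)$ hubs, so we may assume that their timers and cliques work.

\emph{The standard chain.} For $0\le i\le g+1$, let $U_i$ consist of the hub on the ray at depth $\max(i-14,0)$ and its descendants of depth at most $i+2$. This set has bounded size. Consider $U_i$ together with its adjacent apexes. Except with probability $O(\tau^2s^{-6})$, the following hold.
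\begin{itemize}
\item[(a)] If $i\ge1$, each of these vertices rings in epoch $i-1$.
\item[(b)] Among their rings in epochs $i-1$ and $i$, no mark is at most $s^{-6}$, and there are no two rings with marks at most $s^{-4}$ and at most $s^{-2}$ respectively.
\end{itemize}
Since $g\tau^2s^{-6}\to0$, we may assume this for all $i$.

We claim that $U_i$ is entirely $-1$ throughout epoch $i$. It is so at the start of the epoch. Indeed, for $i\ge1$, its hubs of depth at most $i+1$ lie in $U_{i-1}$, and those of depth $i+2$ rang in epoch $i-1$ while closed. Suppose $x$ is the first hub of $U_i$ to become $+1$ in epoch $i$. By (b), its local field exceeds $-3\beta$, so $x$ is not closed and has $N\ge1$. Since $x$ is not closed, it and its adjacent hubs lie in $U_i$, and also in $U_{i-1}$ if $i\ge1$. They have thus been $-1$ since the previous epoch began, or since time $0$. So each neighbor counted by $N$ is an apex whose latest mark was at most $s^{-4}$. By (a) and (b), $N=1$. Then the mark of $x$ is at most $s^{-2}$, contradicting (b).

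\emph{The corrupted chain.} For $12\le i\le g+1$, let \emph{window} $i$ consist of the twelve hubs on the ray that are open in epoch $i$, together with the eleven apexes between them. List these vertices in order along the ray. Call a unit time interval a \emph{sweep} if the rings of the window during it run through this list exactly once forwards and then once backwards, all with marks below $1/2$. This has constant probability. Call a mark \emph{high} if it exceeds $1-s^{-2}$. Except with probability $O(\tau^3s^{-6})$, window $i$ has a sweep and at most two high marks during epoch $i$. Again we may assume this for all $i$.

Suppose some hub of window $i$ stays $+1$ throughout epoch $i$. This holds for $i=12$, because the root is pinned. An apex next to a $+1$ hub has local field at least $0$, and an open hub with $N\ge2$ has local field at least $\beta$. So the sweep makes the whole window $+1$.

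A triangle that is entirely $+1$ and has open hubs stays that way until it receives a high mark. Window $i$ contains five disjoint triangles that avoid its top hub. For $i\le g$, they also lie in window $i+1$. At most four of them receive a high mark during the two epochs, so some hub stays $+1$ throughout epoch $i+1$. By induction, some hub of window $g+1$ is $+1$ at the end of epoch $g+1$. It lies in $U_{g+1}$, so the two chains disagree there.

\emph{Conclusion.} Distinct rays have disjoint final windows. So the expected damage at time $t_*=(g+2)\tau$ is at least $(1-o(1))2^s$. The number of rings by this time is Poisson with mean $nt_*$, and is independent of the discrete-time chains. It exceeds $2nt_*$ with probability $e^{-\Omega(n)}$. Hence $\E|D_t|\ge2^{s-1}$ at some discrete time $t\le2nt_*\le s^6n$. For the last claim, take $s=\lfloor\chi^{1/40}\rfloor$ and use $\E|D_t|\le C(\chi)m$ with $m=1$.
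\end{proof}

\end{document}
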